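\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\C{\mathbb C}
\def\W{{\cal W}}
\def\p{\partial}
\def\bp{\bar\partial}
\def\vp{\varphi}
\def\z{\zeta}
\def\Re{\mathop{\rm Re}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newtheorem{Theorem}{THEOREM}
\newtheorem{Proposition}{PROPOSITION}
\newtheorem{Lemma}{LEMMA}
\newtheorem{Corollary}{COROLLARY}
\title{Quantization of the Plane with a Prescribed\\ Bergman Density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Every measurable function on $\C$ lying between two positive constants is the
Bergman density of a weight, unique up to the exponential of a harmonic
function. In particular, only Gaussian weights have constant density. Also, a
balanced metric on $\C$ which is uniformly equivalent to the Euclidean metric
is a constant multiple of it. No symmetry is assumed.
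\end{abstract}

Berezin's quantization \cite{Ber} starts from a weight whose Bergman kernel on
the diagonal is inversely proportional to the weight. The corresponding metrics
are now called balanced. The background measure is either fixed in advance or is
the volume form of the metric itself. On compact manifolds uniqueness theorems
are known for both versions \cite{BLY,D1,D2}. On noncompact ones existence and
uniqueness are open in general; see Engli\v s \cite{Eng}.

For Lebesgue measure on $\C$ and radial weights, uniqueness is a problem of
R\'enyi and Vincze, solved by Miles and Williamson \cite{MW}: an entire series
$f(x)=\sum a_nx^n$ with $a_n>0$ and $\int_0^\infty a_nx^nf(x)^{-1}dx=1$ for all
$n$ is a multiple of $e^x$. Cuccu and Loi \cite{CL} deduced uniqueness on $\C^n$
for potentials which are sums of radial functions of the coordinates. J.~Sun and
S.~Sun \cite{SS} treat a rotation invariant model problem. As far as I know,
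uniqueness on $\C$ without a symmetry assumption has remained open.

Theorem 1 below settles it for Lebesgue measure, with no condition on the growth
of the weight. It gives both existence and uniqueness for every measure
comparable to Lebesgue measure. Theorem 2 settles the second version of the
problem for metrics comparable to the Euclidean one. The method is an analytic
form of the normalization by which Tamarkin \cite{Tam} singled out a star
product on the plane.

Let $dA$ be Lebesgue measure and $\Delta=\p\bp$, so that $\Delta|z|^2=1$ and
$\Delta\log|z|^2=\pi\delta_0$. A {\em weight} is a positive measurable function
$w$ on $\C$ with $\log w$ locally bounded. Let $A^2(w)$ be the space of entire
functions in $L^2(w\,dA)$ and $K_w$ its reproducing kernel. The {\em Bergman
density} of $w$ is
$$
\rho_w(z)=K_w(z,z)\,w(z).
$$
Weights and densities are compared almost everywhere. Real harmonic functions
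$h=2\Re G$, with $G$ entire, act on weights by $w\mapsto e^hw$. Weights in the
same orbit will be called {\em equivalent}. They have the same density, since
$f\mapsto e^{-G}f$ is unitary. We shall invert the map $w\mapsto\rho_w$ on
equivalence classes.

The search can be confined to a small set of weights, because of the following
identity. It is known in random matrix theory as Ward's equation \cite{AKM}. We
prove it under the hypotheses needed here.

\begin{Proposition}
Let $w\ge0$ be measurable and locally bounded. Let $H\subset L^2(w\,dA)$ be a
Hilbert space of entire functions with a reproducing kernel $K$, $K(z,z)>0$.
Suppose that $f(\z)/(\z-z)$ lies in $H$ whenever $f\in H$ and $f(z)=0$, and that
$\sigma(z)=K(z,z)w(z)\le a$. Then, in the sense of distributions,
\be
\Delta\log K(z,z)=\pi\sigma-\bp c,\qquad |c|\le2\pi a+1,\label{ward}
\ee
for some function $c$.
\end{Proposition}
{\em Proof.} Put $\vp=\log K(z,z)$, $K_z=K(\cdot,z)$ and
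$B(z,\z)=|K_z(\z)|^2e^{-\vp(z)-\vp(\z)}$. Then $0\le B\le1$, $B(z,z)=1$ and
$\int B(z,\z)\sigma(\z)\,dA(\z)=1$. Define
$$
c(z)=\int\frac{B(z,\z)\sigma(\z)}{z-\z}\,dA(\z).
$$
Splitting the integral at $|z-\z|=1$ gives the bound on $c$.

The map $z\mapsto K_z\in H$ is antiholomorphic. Direct differentiation shows
that the element $F_z=\bp_z(e^{-\vp(z)}K_z)$ of $H$ satisfies
\be
F_z(z)=0,\qquad F_z'(z)=\Delta\vp(z).\label{F}
\ee
Let $c_\epsilon$ be defined like $c$, with $1/(z-\z)$ replaced by
$k_\epsilon(z-\z)$, where $k_\epsilon(z)=\bar z/(|z|^2+\epsilon^2)$. Since
$\overline{K_z(\z)}$ is holomorphic in $z$,
$$
\bp c_\epsilon(z)=\int(\bp k_\epsilon)(z-\z)B(z,\z)\sigma(\z)\,dA(\z)
+\int k_\epsilon(z-\z)F_z(\z)\overline{K_z(\z)}\,w(\z)\,dA(\z).
$$
Let $\epsilon\to0$. The functions
$\bp k_\epsilon=\epsilon^2(|z|^2+\epsilon^2)^{-2}$ form an approximate identity
of mass $\pi$, so the first term tends to $\pi\sigma(z)$ almost everywhere. The
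second term tends to $-\langle F_z/(\cdot-z),K_z\rangle=-F_z'(z)$. Both terms
are locally bounded uniformly in $\epsilon$, and $c_\epsilon\to c$ boundedly.
This gives (\ref{ward}).
\medskip

From now on $\rho$ is a measurable function with $a^{-1}\le\rho\le a$, and
$d\nu=\rho\,dA$. Fix a real solution $\Phi$ of $\Delta\Phi=\pi\rho$; it is of
class $C^1$. Denote by $\W$ the convex set of all functions
$$
\vp=\Phi+h+\ell,\qquad h\mbox{ harmonic},\quad
\ell\mbox{ Lipschitz with constant }4\pi a+2.
$$
Suppose that $\rho_w=\rho$. Then $K_w(z,z)>0$ everywhere, and $w=\rho e^{-\vp}$
with $\vp=\log K_w(z,z)$. By (\ref{ward}), $\p\vp-\p\Phi+c$ is the derivative
of an entire function $G$. The real function $\ell=\vp-\Phi-2\Re G$ has
$\p\ell=-c$. Hence $\vp\in\W$.

For any $\vp\in\W$ let $K^\vp$ be the kernel of the weight $\rho e^{-\vp}$, and
put
$$
P_\vp(\z,z)=K^\vp(\z,z)\,e^{-\vp(\z)/2-\vp(z)/2}.
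$$
This is the kernel of the orthogonal projection of $L^2(\nu)$ onto the subspace
$E_\vp=e^{-\vp/2}A^2(\rho e^{-\vp})$. So the weights of density $\rho$ are the
weights $\rho e^{-\vp}$ with $\vp\in\W$ and $P_\vp(z,z)\equiv1$.

\begin{Theorem}
Let $\rho$ be a measurable function on $\C$ lying between two positive
constants. Then there is a weight $w$ with $\rho_w=\rho$, and any two such
weights are equivalent.
\end{Theorem}

{\bf Remark 1.} The plan of the proof comes from \cite{Tam}. There two
polarizations with coordinates $x,y$ are fixed, and the Poisson structure
$\rho^{-1}\p_x\wedge\p_y$ is quantized under one normalization: each correction
to the product of $f(x)$ and $g(y)$ must be $\rho^{-1}$ times a total derivative
in both variables. This makes the star product unique, and therefore
equivariant. Formally, it says that the Berezin transform is
$1+\rho^{-1}\p_x\p_y\circ S$ for some operator $S$, so that it preserves the
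measure $\rho\,dx\,dy$. With $x,y$ replaced by $z,\bar z$, the measure preserved
by the Berezin transform is $\rho_w\,dA$. Lemma 3 below is the nonformal version
of this factorization, and both of our uniqueness statements rest on it.
Proposition 1 corresponds to another step of \cite{Tam}, namely that the Berezin
curvature and the symplectic form differ by an exact form.
\medskip

Four lemmas are needed. Unless stated otherwise, positive constants $C,\delta$
depend only on $a$. We use H\"ormander's theorem \cite{Hor} in the following
form. If $\psi$ is smooth on $\C$ and $\Delta\psi>0$, then the equation
$\bp U=g$ has a solution with
\be
\int|U|^2e^{-\psi}dA\le\int\frac{|g|^2}{\Delta\psi}\,e^{-\psi}dA,\label{hor}
\ee
provided the right side is finite.

Let $\eta$ be a smooth radial probability density supported in the unit disc,
and put $\eta_R(z)=R^{-2}\eta(z/R)$. The estimates of the first lemma are of a
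standard kind \cite{Chr}; the proof of its last part follows \cite{BC}.

\begin{Lemma}
There is $R=R(a)\ge1$ with the following properties. Let $\ell$ be Lipschitz
with constant $4\pi a+2$, let $0\le\Delta(\vp-\ell)\le\pi a$, and put
$\tilde\vp=\vp*\eta_R$.

1) $|\tilde\vp-\vp|\le C$. If $\Delta(\vp-\ell)\ge\pi/a$ on the disc $D(z,R)$,
then $\Delta\tilde\vp(z)\ge1/a$.

2) If $f=Fe^{-\vp/2}$ with $F$ holomorphic on $D(z,1)$, then
$|f(z)|^2\le C\int_{D(z,1)}|f|^2dA$.

3) If $\vp\in\W$, then $|P_\vp(\z,z)|\le Ce^{-\delta|\z-z|}$.
\end{Lemma}
{\em Proof.} We have $|\Delta(\ell*\eta_R)|\le C/R$. Choose $R$ so that this is
at most $(\pi-1)/a$, which gives the second claim of 1). On any disc of radius
$R$, subtracting the logarithmic potential of the restriction of
$\Delta(\vp-\ell)$ shows that $\vp$ is a harmonic function plus a function
bounded by $C$. This gives the first claim of 1). Together with the mean value
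inequality it gives 2).

Let us prove 3). Norms are taken in $L^2(\nu)$. Let $g\in L^2(\nu)$, and let
$f=Fe^{-\vp/2}$ be its projection to $E_\vp$. Let $d$ be a bounded smooth real
function with $|\nabla d|+|\Delta d|\le\theta\le1/(4a)$. Solve
$\bp U=F\,\bp(e^{2d})$ by (\ref{hor}) with $\psi=\tilde\vp+2d$. Then
$v=Ue^{-\vp/2}$ satisfies $\|e^{-d}v\|\le C\theta\|e^df\|$, and
$f_1=e^{2d}f-v$ lies in $E_\vp$. Therefore
$$
\|e^df\|^2=\langle f_1,g\rangle+\langle v,f\rangle
\le(1+C\theta)\|e^df\|\,\|e^dg\|+C\theta\|e^df\|^2.
$$
Fix $\theta$ with $C\theta\le1/3$. We obtain $\|e^df\|\le2\|e^dg\|$.

By 2) and the Hahn--Banach theorem, evaluation at $z$ on $E_\vp$ is represented
by some $g$ supported in $D(z,1)$, with $\|g\|\le C$. Its projection is
$P_\vp(\cdot,z)$. Let $d$ increase to $\delta(1+|\z-z|^2)^{1/2}$, with $\delta$
small. Then $\|e^{\delta|\cdot-z|}P_\vp(\cdot,z)\|\le C$, and 2) turns this into
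the pointwise bound.

\begin{Lemma}
Let $\vp_0,\vp_1\in\W$, and suppose that $u=\vp_1-\vp_0$ is Lipschitz. Put
$\vp_t=\vp_0+tu$ and $P_t=P_{\vp_t}$ for $0\le t\le1$. Then $P_t(\z,z)$ is
continuous in $t$, and
\be
\frac d{dt}P_t(z,z)=\int|P_t(\z,z)|^2\bigl(u(\z)-u(z)\bigr)\,d\nu(\z).
\label{var}
\ee
\end{Lemma}
{\em Proof.} Write $K^t=K^{\vp_t}$. Let $|s-t|$ times the Lipschitz constant of
$u$ be less than $\delta$. By Lemma 1, each of the functions $K^s(\cdot,z)$ and
$K^t(\cdot,z')$ belongs to both Bergman spaces. Computing their inner product in
both spaces, we get
$$
K^s(z',z)-K^t(z',z)=\int K^s(\z,z)\overline{K^t(\z,z')}\,
(e^{-\vp_t}-e^{-\vp_s})\,d\nu(\z).
$$
For fixed $z,z',u$, Lemma 1 bounds the integrand by a constant times
$|s-t|(1+|\z|)e^{-\delta|\z|}$. This proves continuity. Dominated convergence
then gives
$$
\frac d{dt}K^t(z,z)=\int|K^t(\z,z)|^2\,u\,e^{-\vp_t}d\nu(\z).
$$
Since $\int|P_t(\z,z)|^2d\nu(\z)=P_t(z,z)$, this is (\ref{var}).
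\medskip

The operator on the right side of (\ref{var}) annihilates harmonic polynomials.
Indeed, for $\vp\in\W$ and $j\ge1$ the function $(\z-z)^jK^\vp(\z,z)$ belongs to
the Bergman space by Lemma 1, and it vanishes at $z$. Hence
\be
\int|P_\vp(\z,z)|^2(\z-z)^j\,d\nu(\z)=0.\label{mom}
\ee
The next lemma writes such an operator as a total derivative.

\begin{Lemma}
Let $J(z,\z)$ be measurable and symmetric, with $0\le J\le Ce^{-\delta|z-\z|}$
and $\int J(z,\z)(\z-z)^jdA(\z)=0$ for $j=1,\ldots,4$. Put
$$
Lv(z)=\int J(z,\z)\bigl(v(\z)-v(z)\bigr)dA(\z),\qquad
W(z)=\int J(z,\z)|\z-z|^2dA(\z).
$$
Then there is a real number $m$ such that

1) $W=m+\Delta b$ with $b$ bounded;

2) for every Lipschitz function $v$ we have $Lv=\Delta(mv+b_v)$ with $b_v$
bounded.
\end{Lemma}
{\em Proof.} Define
$$
M(z,\xi)=\frac1\pi\int J(z,\z)\log\frac{|\z-\xi|^2}{|z-\xi|^2}\,dA(\z).
$$
Put $r=|z-\xi|$. For $r\le2$ we have $|M|\le C(1+|\log r|)$. For $r>2$, write
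the logarithm as $\log|1+x|^2$ with $x=(\z-z)/(z-\xi)$, and subtract
$2\Re(x-x^2/2+x^3/3-x^4/4)$. By hypothesis this does not change the integral.
The remainder is $O(|x|^5)$ for $|x|\le1/2$, and the region $|x|>1/2$
contributes $O(e^{-\delta r/4})$. So $|M|\le Cr^{-5}$, and
\be
\int|M(z,\xi)|\,(1+|z-\xi|^2)\,dA(z)\le C.\label{M}
\ee

A test function $\chi$ is the logarithmic potential of $\Delta\chi$. Therefore
$L\chi(z)=\int M(z,\xi)\Delta\chi(\xi)\,dA(\xi)$. If $v$ is continuous and
$v=O(1+|z|^2)$, then $\int\chi Lv\,dA=\int vL\chi\,dA$ by the symmetry of $J$.
Thus
\be
Lv=\Delta Sv,\qquad Sv(\xi)=\int M(z,\xi)v(z)\,dA(z).\label{fact}
\ee

Since $L1=0$, the bounded function $S1$ is harmonic. So it is a constant $m$.
For Lipschitz $v$ the difference $Sv-mv$ is bounded by (\ref{M}), which proves
2). Since $Lz=0$, the bounded function $\int M(z,\xi)(z-\xi)\,dA(z)$ is harmonic
as well, so it is a constant $m_1$. Consequently
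$$
S(|z|^2)(\xi)=m|\xi|^2+2\Re(\bar\xi m_1)+b(\xi),\qquad
b(\xi)=\int M(z,\xi)|z-\xi|^2dA(z).
$$
The function $b$ is bounded by (\ref{M}). Finally $L(|z|^2)=W$, so (\ref{fact})
gives 1).
\medskip

For a distribution $g$ put $[g]_r=\int g\,\eta_r\,dA$. If $c$ and $b$ are
bounded functions, then $[\bp c]_r$ and $[\Delta b]_r$ tend to $0$ as
$r\to\infty$. In particular, in Lemma 3,
\be
m=\lim_{r\to\infty}[W]_r.\label{mean}
\ee

The last lemma is a case of a result of \cite{BLY,D2}. Let $D_N$ be the disc
centered at $0$ with $\nu(D_N)=N$.

\begin{Lemma}
The space of polynomials of degree less than $N$ has an inner product whose
reproducing kernel $K_N$ satisfies
$\|p\|^2=\int_{D_N}|p|^2K_N(z,z)^{-1}d\nu$ for all $p$ in this space.
\end{Lemma}
{\em Proof.} For an inner product with Gram matrix $Q$ and kernel $K$ put
$\Psi=\int_{D_N}\log K(z,z)\,d\nu+\log\det Q$. This does not change when $Q$ is
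multiplied by a constant. Take an orthonormal basis $p_j$ and real numbers
$\lambda_j$, and deform the inner product so that the $p_j$ stay orthogonal and
$\|p_j\|^2=e^{t\lambda_j}$. Then, up to a constant,
$$
\Psi=\int_{D_N}\log\sum e^{-t\lambda_j}|p_j|^2\,d\nu+t\sum\lambda_j.
$$
This is convex in $t$. Its slope at $+\infty$ is $\sum\lambda_j-N\min\lambda_j$,
which is positive unless all $\lambda_j$ are equal. So $\Psi$ is proper on the
set $\det Q=1$ and attains its minimum. At the minimum the derivative at $t=0$
vanishes for every choice of $p_j$ and $\lambda_j$, and this is the required
identity.
\medskip

{\em Proof of Theorem 1.} We begin with existence. Let $N\ge2$ and
$\vp_N=\log K_N(z,z)$. This function is smooth and strictly subharmonic.
Proposition 1 applies to the space of Lemma 4, with $\sigma=\rho1_{D_N}$. As
before, it gives a function $\ell_N$, Lipschitz with constant $4\pi a+2$, such
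that $\Delta(\vp_N-\ell_N)=\pi\rho1_{D_N}$. We may take $\ell_N(0)=0$. On $D_N$
we have
$$
\vp_N=\Phi+\ell_N+2\Re G_N
$$
with $G_N$ holomorphic. Pass to a subsequence along which $\ell_N\to\ell$
locally uniformly, and put $\vp=\Phi+\ell\in\W$. Fix $z$. We show that
$K^\vp(z,z)=e^{\vp(z)}$.

The function $f_N=e^{-\vp_N(z)/2}e^{-G_N}K_N(\cdot,z)$ is holomorphic on $D_N$,
and
$$
\int_{D_N}|f_N|^2e^{-\Phi-\ell_N}d\nu=1,\qquad
|f_N(z)|^2=e^{\Phi(z)+\ell_N(z)}.
$$
By Montel's theorem and Fatou's lemma, a subsequence converges to an element $f$
of $A^2(\rho e^{-\vp})$ with $\|f\|\le1$ and $|f(z)|^2=e^{\vp(z)}$. Hence
$K^\vp(z,z)\ge e^{\vp(z)}$.

For the opposite inequality take any $f\in A^2(\rho e^{-\vp})$ of norm $1$. Let
$r>|z|+1$. Let $\chi$ be a smooth function with values in $[0,1]$, equal to $1$
on $D(0,r)$, supported in $D(0,r+1)$, and with $|\nabla\chi|\le2$. Take $N$ so
large that $D_N\supset D(0,r+1+R)$. Solve $\bp U=e^{G_N}f\,\bp\chi$ by
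(\ref{hor}) with $\psi=\tilde\vp_N$. By Lemma 1,
$$
\int|U|^2e^{-\vp_N}dA\le C\tau,\qquad
\tau=\int_{r<|\z|<r+1}|f|^2e^{-\Phi-\ell_N}d\nu.
$$
Since $U$ is holomorphic on $D(z,1)$, we also have
$|U(z)|^2e^{-\vp_N(z)}\le C\tau$.

The function $p=\chi e^{G_N}f-U$ is entire, and $\int|p|^2e^{-\vp_N}dA$ is
finite. As $e^{\vp_N}=O(|\z|^{2N-2})$ at infinity, $p$ is a polynomial of degree
less than $N$. So $|p(z)|e^{-\vp_N(z)/2}\le\|p\|$, in the norm of Lemma 4. This
gives
$$
|f(z)|e^{-(\Phi(z)+\ell_N(z))/2}\le
\Bigl(\int\chi^2|f|^2e^{-\Phi-\ell_N}d\nu\Bigr)^{1/2}+C\tau^{1/2}.
$$
Letting $N\to\infty$ and then $r\to\infty$, we get $|f(z)|^2\le e^{\vp(z)}$.
Thus $K^\vp(z,z)=e^{\vp(z)}$, and the weight $\rho e^{-\vp}$ has density $\rho$.

We turn to uniqueness. Let $\rho e^{-\vp_0}$ and $\rho e^{-\vp_1}$ be two
solutions, with $\vp_i\in\W$ and $P_{\vp_i}(z,z)\equiv1$. Passing to equivalent
weights, we may assume that $\vp_i=\Phi+\ell_i$. Then $u=\vp_1-\vp_0$ is
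Lipschitz with constant $8\pi a+4$. In the notation of Lemma 2 put
$$
J(z,\z)=\rho(z)\rho(\z)\int_0^1|P_t(\z,z)|^2dt.
$$
By Lemma 1 and (\ref{mom}), $J$ satisfies the hypotheses of Lemma 3. Integrating
(\ref{var}) over $t$, we find
$$
Lu=0.
$$

Let us check that $m>0$. By (\ref{var}) and Lemma 1, the derivative of
$P_t(z,z)$ is bounded uniformly in $z$ and $t$. So there is $t_0>0$ such that
$P_t(z,z)\ge1/2$ for all $z$ and all $t\le t_0$. For these $t$ the measure
$|P_t(\z,z)|^2d\nu(\z)$ has mass at least $1/2$ and a uniformly bounded density.
It therefore has mass at least $1/4$ outside a disc of fixed radius about $z$.
Hence $W$ is bounded below by a positive constant, and $m>0$ by (\ref{mean}).

By Lemma 3, $mu+b_u$ is harmonic. It grows at most linearly, so it is affine.
Thus $u$ is the sum of an affine function and a bounded continuous function $v$.
Since $L$ annihilates affine functions, $Lv=0$.

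It remains to apply the usual recurrence argument in two dimensions. Let $\chi$
be a real Lipschitz function with compact support. Multiply $Lv=0$ by $\chi^2v$,
integrate, and use the symmetry of $J$. The result is
$$
\iint J\bigl(\chi(z)v(z)-\chi(\z)v(\z)\bigr)^2
=\iint J\,v(z)v(\z)\bigl(\chi(z)-\chi(\z)\bigr)^2.
$$
Since $\int|\chi(z+y)-\chi(z)|^2dA(z)\le|y|^2\int|\nabla\chi|^2dA$, the right
side is at most $C\sup v^2\int|\nabla\chi|^2dA$. Take for $\chi$ logarithmic
cutoffs, which tend to $1$ pointwise while $\int|\nabla\chi|^2dA\to0$. Fatou's
lemma gives $\iint J\,(v(z)-v(\z))^2=0$.

For each $z$ the function $P_0(\cdot,z)$ has only isolated zeros, and $P_t$ is
continuous in $t$. So $J>0$ almost everywhere, and $v$ is constant. Hence $u$ is
affine and the two weights are equivalent. Theorem 1 is proved.
\medskip

As in \cite{Tam}, uniqueness brings equivariance with it.\begin{Corollary}
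1) If $K_w(z,z)w(z)$ is a positive constant $k/\pi$, then $w=e^{h-k|z|^2}$ with
$h$ harmonic.

2) Let $\rho_w$ lie between two positive constants. Then every orientation
preserving Euclidean motion which preserves $\rho_w$ also preserves the
curvature $\Delta\log K_w(z,z)$.
\end{Corollary}
{\em Proof.} The weight $e^{-k|z|^2}$ has density $k/\pi$, which gives 1). In
2), the pullback of $w$ has the same density as $w$, so it is equivalent to $w$.
\medskip

For $w=1/f(|z|^2)$, part 1) is the theorem of \cite{MW}. Some condition on
$\rho$ is necessary in Theorem 1, because $\int\rho_w\,dA=\dim A^2(w)$ is an
integer or infinite. Uniqueness up to equivalence is special to dimension one.
On $\C^n$, all weights $e^{-q}$ with $q$ a positive Hermitian form of
determinant $1$ have the same density.

We now let the measure depend on the metric. A metric $\Delta\vp\,|dz|^2$ on
$\C$ is {\em balanced} in the sense of \cite{D1,Eng} if the kernel of the weight
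$e^{-\vp}\Delta\vp$ satisfies $K(z,z)=\kappa e^{\vp(z)}$ for a constant
$\kappa>0$.

\begin{Theorem}
Let $\vp$ be a smooth real function on $\C$ such that $\Delta\vp$ lies between
two positive constants. If the metric $\Delta\vp\,|dz|^2$ is balanced, then
$\Delta\vp$ is constant.
\end{Theorem}

We first reduce the theorem to two inequalities. The density of the weight is
$\rho=\kappa\Delta\vp$, which lies between two positive constants. Adding
$\log\kappa$ to $\vp$, we may assume that the weight is $\rho e^{-\vp}$ and that
$K(z,z)=e^{\vp(z)}$. Then $\vp\in\W$ and $P_\vp(z,z)\equiv1$. By (\ref{ward}),
$(\pi\kappa-1)\Delta\vp=\bp c$ with $c$ bounded. Taking the averages
$[\,\cdot\,]_r$, we get $\pi\kappa=1$, that is,
\be
\Delta\vp=\pi\rho.\label{bal}
\ee
Apply Lemma 3 to $J=\rho(z)\rho(\z)|P_\vp(\z,z)|^2$. Here $W=\rho V$, where
$$
V(z)=\int|P_\vp(\z,z)|^2|\z-z|^2d\nu(\z).
$$
By Lemma 1, $V$ is bounded and continuous.

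\begin{Proposition}
1) $\pi W\ge1$. If equality holds everywhere, then $\Delta\vp$ is constant.

2) $\pi m\le1$.
\end{Proposition}

This implies Theorem 2. Indeed, by Lemma 3 we then have $\Delta b=W-m\ge0$ with
$b$ bounded. A bounded subharmonic function on $\C$ is constant, so $W=m$. Hence
$\pi W=1$ everywhere, and $\Delta\vp$ is constant by 1).
\medskip

{\em Proof of Proposition 2.} 1) Let $F_z$ be as in Proposition 1. If $g$
belongs to the Bergman space and $g(z)=0$, then
\be
\langle g,F_z\rangle=\p(e^{-\vp}g)(z)=e^{-\vp(z)}g'(z).\label{der}
\ee
Apply this to $g=F_z$, using (\ref{F}), and to $f_z(\z)=(\z-z)K(\z,z)$. We get
$$
\|F_z\|^2=e^{-\vp(z)}\Delta\vp(z),\qquad\langle f_z,F_z\rangle=1.
$$
Also $\|f_z\|^2=e^{\vp(z)}V(z)$. The Cauchy--Schwarz inequality gives
$V\Delta\vp\ge1$, which is $\pi W\ge1$ by (\ref{bal}).

If equality holds everywhere, then $F_z$ is proportional to $f_z$. Comparing
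derivatives at $z$, we find $F_z=e^{-\vp(z)}\Delta\vp(z)f_z$. For $\z$ near $z$
this reads
$$
\bp_z\log K(\z,z)-\bp\vp(z)=(\z-z)\Delta\vp(z).
$$
Therefore $\p_\z\bp_z\log K(\z,z)=\Delta\vp(z)$. The left side is
antiholomorphic in $z$ and the right side is real. So $\Delta\vp$ is constant.

2) For $0<t\le1$ let $K_t$ be the kernel of the weight $\rho e^{-\vp-t|z|^2}$,
and put $p_t(z)=K_t(z,z)e^{-\vp(z)-t|z|^2}$. On unit discs $\vp+t|z|^2$ is
harmonic up to a uniformly bounded term. So $p_t\le C$ by the mean value
inequality.

For a lower bound, test $K_t(z,z)$ on the function
$\z\mapsto K(\z,z)e^{t\bar z\z}$. This gives
$$
p_t(z)\ge\frac1{I(z)},\qquad
I(z)=\int|P_\vp(\z,z)|^2e^{-t|\z-z|^2}d\nu(\z).
$$
We have $I\le1$, and $I\le1-tV+Ct^2$ by Lemma 1. Thus $\log p_t$ is bounded.
Since $1/I\ge2-I$, also
\be
p_t-1\ge tV-Ct^2.\label{low}
\ee

The new weight has the bounded density $\rho p_t$. Apply Proposition 1 to it and
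subtract (\ref{bal}):
$$
\pi\rho\,(p_t-1)=t+\Delta\log p_t+\bp c_t,
$$
with $c_t$ bounded. So $\pi[\rho(p_t-1)]_r\to t$ as $r\to\infty$. By (\ref{low})
and (\ref{mean}) we obtain $\pi m\le1+Ct$. Letting $t\to0$ completes the proof
of Proposition 2, and with it the proof of Theorem 2.
\medskip

{\bf Remark 2.} The resulting value $m=1/\pi$ is a form of the second moment sum
rule of Stillinger and Lovett \cite{SL} for Coulomb systems.

The bounds on $\Delta\vp$ in Theorem 2 hold automatically for a balanced metric
with $\vp-|z|^2$ bounded. Indeed, with $\vp=\log K(z,z)$, formula (\ref{der})
shows that $\Delta\vp(z)$ is the maximum of $e^{-\vp(z)}|g'(z)|^2$ over unit
vectors $g$ with $g(z)=0$. Since $|g|^2\le e^\vp$, Cauchy's estimate for
$g(\z)e^{-\bar z\z}$ on $D(z,1)$ bounds this maximum from above. The test
function $(\z-z)e^{\bar z\z}$ then bounds it from below.

The lower bound on $\Delta\vp$ cannot simply be dropped, because the potentials
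$k\log(1+|z|^2)$, $k=1,2,\ldots$, are balanced as well. The corresponding
uniqueness problems on the disc are not settled here.

\begin{thebibliography}{99}
\bibitem{AKM} Y. Ameur, N.-G. Kang, N. Makarov, Rescaling Ward identities in
the random normal matrix model, Constr. Approx. 50 (2019).
\bibitem{Ber} F. A. Berezin, Quantization, Math. USSR Izv. 8 (1974).
\bibitem{BC} B. Berndtsson, Ph. Charpentier, A Sobolev mapping property of the
Bergman kernel, Math. Z. 235 (2000).
\bibitem{BLY} J.-P. Bourguignon, P. Li, S.-T. Yau, Upper bound for the first
eigenvalue of algebraic submanifolds, Comment. Math. Helv. 69 (1994).
\bibitem{Chr} M. Christ, On the $\bp$ equation in weighted $L^2$ norms in
$\C^1$, J. Geom. Anal. 1 (1991).
\bibitem{CL} F. Cuccu, A. Loi, Balanced metrics on $\C^n$, J. Geom. Phys. 57
(2007).
\bibitem{D1} S. K. Donaldson, Scalar curvature and projective embeddings I,
J. Differential Geom. 59 (2001).
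\bibitem{D2} S. K. Donaldson, Some numerical results in complex differential
geometry, Pure Appl. Math. Q. 5 (2009).
\bibitem{Eng} M. Engli\v s, Weighted Bergman kernels and balanced metrics, RIMS
K\^oky\^uroku 1487 (2006).
\bibitem{Hor} L. H\"ormander, $L^2$ estimates and existence theorems for the
$\bp$ operator, Acta Math. 113 (1965).
\bibitem{MW} J. Miles, J. Williamson, A characterization of the exponential
function, J. London Math. Soc. (2) 33 (1986).
\bibitem{SL} F. H. Stillinger, R. Lovett, General restriction on the
distribution of ions in electrolytes, J. Chem. Phys. 49 (1968).
\bibitem{SS} J. Sun, S. Sun, An infinite dimensional balanced embedding problem
I: existence, arXiv preprint.
\bibitem{Tam} D. Tamarkin, Quantization of Poisson structures on
$\mathbb R^2$, arXiv preprint (1997).
\end{thebibliography}
\end{document}
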